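\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Quartic del Pezzo surfaces without quadratic points]{An elementary construction of quartic del Pezzo surfaces over $\F_p(t)$ without quadratic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsection*{Abstract}
We give a short proof of the theorem of Navone, Santicola, Shaw and Zhang that, for every odd prime $p$, infinitely many quartic del Pezzo surfaces over $\F_p(t)$ have no quadratic point. One explicit family serves for all $p$, and also over $\CC(s,t)$. The obstruction comes from the fact that a polynomial of odd degree has an irreducible factor of odd degree and odd multiplicity.

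\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quadric of positive dimension over a field $k$ always has a point of degree at most $2$, as one sees by cutting it with a line. For an intersection of two quadrics, cutting with a plane gives only the bound $4$, and whether a quadratic point must exist depends on the arithmetic of $k$.

This paper concerns quartic del Pezzo surfaces, that is, smooth complete intersections of two quadrics in $\PP^4$. Creutz and Viray showed that these have quadratic points over local fields and over global fields of characteristic $2$ (\cite[Theorem~1.2]{CV23}), but not always over $\Q$ (\cite[Theorem~1]{CV25}). The case of $C_2$ fields was left as a question in \cite[Section~1]{CV23} and \cite[Remarque~3.12]{CT}. Navone, Santicola, Shaw and Zhang settled it with the following theorem.

\begin{theorem}[{\cite[Theorem~1.1]{NSSZ}}]\label{thm:main}
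For every odd prime $p$, there are infinitely many pairwise non-isomorphic quartic del Pezzo surfaces over $\F_p(t)$ which have no point over any quadratic extension of $\F_p(t)$.
\end{theorem}

We give an elementary proof of Theorem~\ref{thm:main}, using a new family of surfaces. The argument does not need the field of constants to be finite.

\begin{theorem}\label{thm:family}
Let $F$ be a field of characteristic not $2$, and let $c\in F$ be such that $\alpha:=1+c^2$ is not a square in $F$. For a monic irreducible polynomial $d\in F[t]$ of odd degree, let $X_d\subset\PP^4_{F(t)}$ be defined by the vanishing of
\begin{equation}\label{eq:family}
\begin{aligned}
Q_0&:=-\alpha u_0^2+(d^{-1}-1)u_1^2+u_2^2+u_3^2+2u_3u_4,\\
Q_\infty&:=2\alpha u_0u_1+u_2^2+2cu_2u_3-u_3^2+du_4^2.
\end{aligned}
\end{equation}
Then the $X_d$ are pairwise non-isomorphic quartic del Pezzo surfaces over $F(t)$, and $X_d(K)=\varnothing$ for every quadratic extension $K/F(t)$.
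\end{theorem}

In particular, we also find examples over a $C_2$ field of characteristic $0$.

\begin{corollary}\label{cor:otherfields}
Theorem~\ref{thm:main} remains true if $\F_p(t)$ is replaced by $\F_q(t)$, for any odd prime power $q$, or by $\CC(s,t)$.
\end{corollary}

The proof in \cite{NSSZ} follows the method of \cite{CV25} and computes a Brauer--Manin obstruction on the fourfold of lines on the quadrics containing the surface. It relies on the description of the Brauer group of this fourfold in \cite{CV23}, and on a theorem about evaluation at places of good reduction. The parameters are then found by means of the Weil bound, a Galois group computation, quadratic reciprocity and Chebotarev's density theorem. The primes $3$, $7$ and $11$ require separate treatment and computer calculations. Our proof needs none of these steps. We attach to each quadric containing $X_d$ a polynomial of odd degree, and reduction modulo one of its irreducible factors shows that the quadric contains no rational line.

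Several ingredients come from earlier work. The passage from quadratic points to lines is found in \cite[Proposition~4.4]{CV23}. Pencils made of a binary and a ternary block are used in \cite{CV25} and \cite{NSSZ}, as is a distinguished prime at which part of the pencil has no lines. Our parity argument is an elementary form of the obstruction in those papers (see Section~\ref{sec:choice}). In their work on another example over $\Q$, Creutz and Wilkinson \cite[Lemma~10]{CW} use the fact that the quadratic and cubic factors of the characteristic polynomial have no common root modulo most primes. The first case in the proof of Proposition~\ref{prop:nolines} rests on the same principle. Our contribution is the family \eqref{eq:family}, for which the local conditions hold identically and can be read off from two minors.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and recalls two standard facts about quartic del Pezzo surfaces.

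Section~\ref{sec:lines} contains two lemmas of linear algebra on lines in quadric threefolds.

Section~\ref{sec:family} is the core of the proof: it shows that no quadric in the pencil of $X_d$ contains a rational line.

Section~\ref{sec:proof} deduces the results stated above.

Section~\ref{sec:choice}, which the proofs do not use, explains where the equations come from.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $k$ is a field of characteristic not $2$. The \textbf{matrix} of a quadratic form $Q$ is the symmetric matrix $M$ with $Q(u)=u^{T}Mu$. We say that a form $Q$ on $k^5$ \textbf{has a rational line} if it vanishes on a $2$-dimensional subspace of $k^5$.

\subsection{Quartic del Pezzo surfaces}
Let $Q_0,Q_\infty$ be quadratic forms on $k^5$ with matrices $M_0,M_\infty$, and put $X:=\{Q_0=Q_\infty=0\}\subset\PP^4_k$. The \textbf{characteristic polynomial} of the pair is $f(x):=\det(M_0+xM_\infty)$. The next lemma is classical; for the smoothness criterion see \cite[Proposition~2.1]{Reid}.

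\begin{lemma}\label{lem:smooth}
If $f$ is separable of degree $5$, then $X$ is a quartic del Pezzo surface. For such pairs, the $k$-algebra $k[x]/(f)$ depends, up to isomorphism, only on the isomorphism class of $X$.
\end{lemma}

\begin{proof}
Suppose that $M_0u$ and $M_\infty u$ are linearly dependent at a geometric point $u$ of $X$. As $M_\infty$ is invertible, $(M_0+\theta M_\infty)u=0$ for some $\theta$. In a basis beginning with $u$, the matrix of $Q_0+xQ_\infty$ has first row and first column divisible by $x-\theta$, and top left entry $0$. Hence $(x-\theta)^2$ divides $f$, a contradiction. So $X$ is a smooth complete intersection of two quadrics.

The embedding of $X$ is given by the complete anticanonical system, so an isomorphism between two such surfaces is induced by a linear change of coordinates. This identifies the pencils of quadrics containing them, and hence the schemes of singular members of these pencils. For $X$, that scheme is $\operatorname{Spec}k[x]/(f)$.
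\end{proof}

\section{Lines on quadrics}\label{sec:lines}

We keep the notation of Section~\ref{sec:prelim}. We need one direction of the correspondence between quadratic points and lines in \cite[Proposition~4.4]{CV23}, and we prove it directly.

\begin{lemma}\label{lem:pointtoline}
If $X(K)\neq\varnothing$ for a quadratic extension $K/k$, then $yQ_0+xQ_\infty$ has a rational line for some $(x:y)\in\PP^1(k)$.
\end{lemma}

\begin{proof}
We claim that there are $a\in k$ and linearly independent $u,v\in k^5$ such that
\begin{equation}\label{eq:uv}
Q_i(u)+aQ_i(v)=0\quad\text{and}\quad u^TM_iv=0\qquad\text{for }i=0,\infty.
\end{equation}
If $X$ has a $k$-point $u$, take $a=0$ and let $v$ be a solution of the two linear equations which is not a multiple of $u$. Otherwise, write $K=k(\sqrt a)$ and let $u+\sqrt a\,v$ be a $K$-point of $X$. Then \eqref{eq:uv} holds, and $u,v$ are independent because the point is not $k$-rational.

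Now choose $(x:y)\in\PP^1(k)$ so that $Q:=yQ_0+xQ_\infty$ vanishes at $v$. By \eqref{eq:uv}, $Q$ vanishes on the span of $u$ and $v$.
\end{proof}

To exclude lines we use the following special case of Springer's theory of quadratic forms over discretely valued fields (see \cite[Chapter~VI, \S1]{Lam}).

\begin{lemma}\label{lem:local}
Let $\OO$ be a discrete valuation ring with fraction field $k$, uniformiser $\pi$ and residue field $\kappa$ of characteristic not $2$. Let $Q$ be a quadratic form on $k^5$ whose matrix $M$ has entries in $\OO$. Assume that
\begin{enumerate}
\item $\det M$ is non-zero and has odd valuation;
\item some principal $4\times4$ minor $m$ of $M$ reduces to a non-square in $\kappa^\times$.
\end{enumerate}
Then $Q$ has no rational line.
\end{lemma}

\begin{proof}
Since $m$ is a unit, we can split off the corresponding block over $\OO$ and assume that
\[
Q=R(w_0,w_1,w_2,w_3)+ew_4^2,
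\]
where the matrix of $R$ has entries in $\OO$ and determinant $m$, and $e=\det M/m$. After rescaling $w_4$ by a power of $\pi$, we may assume that $e$ has valuation $1$.

Suppose that $Q$ vanishes on a $2$-dimensional subspace $W\subset k^5$. The $\OO$-module $\Lambda:=W\cap\OO^5$ is free of rank $2$. Let $\varphi\colon\Lambda\to\kappa^4$ be the reduction of the first four coordinates. If $\varphi(w)=0$, then $\pi^2\mid ew_4^2$, so $\pi\mid w_4$ and $w\in\pi\Lambda$. Thus $\varphi(\Lambda)$ is a $2$-dimensional subspace of $\kappa^4$, and the reduction $\overline R$ of $R$ vanishes on it because $\pi\mid e$. In a suitable basis, $\overline R$ therefore has matrix
\[
\begin{pmatrix}0&A\\ A^T&*\end{pmatrix}
\]
with $2\times2$ blocks. The determinant of this matrix is $(\det A)^2$, contradicting (2).
\end{proof}

\section{The surfaces \texorpdfstring{$X_d$}{Xd}}\label{sec:family}

In this section $F,c,\alpha,d,Q_0,Q_\infty$ are as in Theorem~\ref{thm:family}, and $k=F(t)$.

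\subsection{The pencil of quadrics}
The matrix of $yQ_0+xQ_\infty$ is
\[
M=\begin{pmatrix}
-\alpha y&\alpha x&0&0&0\\
\alpha x&y/d-y&0&0&0\\
0&0&y+x&cx&0\\
0&0&cx&y-x&y\\
0&0&0&y&dx
\end{pmatrix}.
\]
Put
\[
g:=y^2-\alpha x^2,\qquad f_2:=dg-y^2,\qquad f_3:=xf_2-y^3.
\]
The $2\times2$ block has determinant $\alpha(g-y^2/d)=\alpha f_2/d$. Since $(y+x)(y-x)-c^2x^2=g$, the $3\times3$ block has determinant $dxg-y^2(y+x)=f_3$. Let $m_i$ be the minor obtained by deleting the row and column of the variable $u_i$. Then
\begin{equation}\label{eq:minors}
\det M=\alpha\,\frac{f_2}{d}\,f_3,\qquad m_1=-\alpha yf_3,\qquad m_4=\alpha\,\frac{f_2}{d}\,g.
\end{equation}

\subsection{The obstruction to rational lines}

\begin{proposition}\label{prop:nolines}
For every $(x:y)\in\PP^1(k)$, the form $yQ_0+xQ_\infty$ is non-degenerate and has no rational line.
\end{proposition}

\begin{proof}
We may take $x,y$ to be coprime elements of $F[t]$. As $\alpha$ is not a square, the leading terms of $y^2$ and $\alpha x^2$ cannot cancel, so $\deg g=2\max(\deg x,\deg y)$. Hence $f_2=dg-y^2$ is a non-zero polynomial in $t$ of degree $\deg d+\deg g$, which is odd. It follows that $f_2$ has a monic irreducible factor $\pi$ of odd degree and odd multiplicity.

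Let $\OO$ be the localisation of $F[t]$ at $(\pi)$. Its residue field $\kappa$ has odd degree over $F$, so $\alpha$ is not a square in $\kappa$. It suffices to check the hypotheses of Lemma~\ref{lem:local}, which we do using \eqref{eq:minors}. All congruences below are modulo $\pi$.

\smallskip
\emph{Case 1: $\pi\nmid y$.} Since $dg\equiv y^2$, the element $d$ is a unit of $\OO$, so $M$ has entries in $\OO$. Also $f_3\equiv-y^3$ is a unit. Therefore $\det M$ has the same valuation as $f_2$, which is odd, and
\[
m_1\equiv\alpha y^4
\]
is a non-square in $\kappa^\times$.

\smallskip
\emph{Case 2: $\pi\mid y$.} Then $\pi\nmid x$, so $g\equiv-\alpha x^2$ is a unit. Since $dg\equiv y^2\equiv0$, we have $\pi=d$. Thus $y/d\in\OO$, so $M$ has entries in $\OO$. Moreover
\[
\frac{f_2}{d}=g-\frac{y^2}{d}\equiv-\alpha x^2,\qquad
\frac{f_3}{d}=x\,\frac{f_2}{d}-\frac{y^3}{d}\equiv-\alpha x^3
\]
are units. Therefore $\det M$ has valuation $1$, and
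\[
m_4\equiv\alpha^3x^4
\]
is a non-square in $\kappa^\times$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:family}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
By Lemma~\ref{lem:pointtoline} and Proposition~\ref{prop:nolines}, $X_d$ has no point over any quadratic extension of $k=F(t)$.

By \eqref{eq:minors}, the characteristic polynomial $f\in k[x]$ is $\alpha/d$ times the product of
\[
-\alpha dx^2+(d-1)\qquad\text{and}\qquad-\alpha dx^3+(d-1)x-1.
\]
By Proposition~\ref{prop:nolines}, $f$ has no root in $k$, so both factors are irreducible. They have non-zero derivatives and different degrees, so $f$ is separable of degree $5$. By Lemma~\ref{lem:smooth}, $X_d$ is a quartic del Pezzo surface.

The algebra $k[x]/(f)$ is the product of the quadratic field $k(\sqrt{\alpha d(d-1)})$ and a cubic field. If $X_d\cong X_{d'}$ with $d\neq d'$, then Lemma~\ref{lem:smooth} shows that $d(d-1)d'(d'-1)$ is a square in $k$. This forces $d\mid d'-1$ and $d'\mid d-1$. These polynomials are then monic of the same degree, so $d=d'-1$ and $d'=d-1$, which is impossible since $2\neq0$.
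\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:otherfields}]
Let $q$ be a power of an odd prime $p$. The set of squares in $\F_q$ has $(q+1)/2$ elements. This number is not divisible by $p$, so the set is not stable under adding $1$. Hence $1+c^2$ is a non-square for some $c\in\F_q$. Since $\F_q[t]$ contains a monic irreducible polynomial of each odd degree, Theorem~\ref{thm:family} gives infinitely many surfaces over $\F_q(t)$ as required. The case $q=p$ is Theorem~\ref{thm:main}.

For $\CC(s,t)$, apply Theorem~\ref{thm:family} with $F=\CC(s)$, $c=s$ and $d=t-a$, where $a\in\CC$.
\end{proof}

\begin{example}
Take $F=\F_3$, $c=1$ and $d=t$. We find that
\begin{align*}
u_0^2+(t^{-1}-1)u_1^2+u_2^2+u_3^2-u_3u_4&=0,\\
u_0u_1+u_2^2-u_2u_3-u_3^2+tu_4^2&=0
\end{align*}
define a quartic del Pezzo surface with no point over any quadratic extension of $\F_3(t)$.
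\end{example}

\section{How the family was chosen}\label{sec:choice}

In \cite{CV25} and \cite{NSSZ} the obstruction is given by a quaternion algebra $(\epsilon,f_2)$. Here $f_2$ is the quadratic factor of the characteristic polynomial, and $\epsilon$ is the discriminant of the singular quadrics at its roots. Those papers fix $f_2$ and vary $\epsilon$, which leads to splitting conditions at the primes dividing $\epsilon$. We instead take $\epsilon$ to be a constant non-square $\alpha$, and vary $f_2$. For $h\in\F_p(t)^\times$, the algebra $(\alpha,h)$ ramifies exactly at the places of odd degree where $h$ has odd valuation. The reciprocity law thus reduces to counting degrees.

The shape $f_2=dg-y^2$, with $g$ anisotropic over $F$, fixes the parity of $\deg f_2$, so no quadratic form has to be analysed at the infinite place. The ternary block was chosen to have determinant $f_3\equiv-y^3\pmod{f_2}$. It is then invertible modulo every prime factor of $f_2$ not dividing $y$, and the discriminant of the cubic $f_3$ plays no role. Finally, the binary block was chosen to have determinant proportional to $f_2$, and scaled to make $m_1\equiv\alpha y^4\pmod{f_2}$. Only the prime $d$ remains. There the anisotropic form $u_2^2+2cu_2u_3-u_3^2$ and the term $du_4^2$ exclude lines, by the mechanism used at the prime $3$ in \cite[Lemma~4]{CV25} and at the prime $t$ in \cite[Lemma~4.4]{NSSZ}.

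\begin{thebibliography}{NSSZ26}

\bibitem[CT24]{CT}
J.-L. Colliot-Th\'el\`ene, \emph{Retour sur l'arithm\'etique des intersections de deux quadriques}, with an appendix by A.~Kuznetsov, J. Reine Angew. Math. \textbf{806} (2024), 147--185.

\bibitem[CV23]{CV23}
B. Creutz and B. Viray, \emph{Quadratic points on intersections of two quadrics}, Algebra Number Theory \textbf{17} (2023), no.~8, 1411--1451.

\bibitem[CV25]{CV25}
B. Creutz and B. Viray, \emph{Quartic del Pezzo surfaces without quadratic points}, Pacific J. Math. \textbf{337} (2025), no.~2, 215--224.

\bibitem[CW26]{CW}
B. Creutz and J. Wilkinson, \emph{Lines in pencils of quadrics with rational singular members}, preprint (2026), arXiv:2612.25651.

\bibitem[Lam05]{Lam}
T. Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Graduate Studies in Mathematics 67, American Mathematical Society, 2005.

\bibitem[NSSZ26]{NSSZ}
G. Navone, K. Santicola, H. C. Shaw and H. Zhang, \emph{Quartic del Pezzo surfaces over $\F_p(t)$ without quadratic points}, preprint (2026), arXiv:2602.21861.

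\bibitem[Rei72]{Reid}
M. Reid, \emph{The complete intersection of two or more quadrics}, PhD thesis, Trinity College, Cambridge, 1972.

\end{thebibliography}

\end{document}
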